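\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section} \numberwithin{theorem}{section}
\newcommand{\A}{\mathsf{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\Var}{\mathbf{Var}\,}
\newcommand{\Cov}{\mathbf{Cov}}

\begin{document}

\title{On the range of the edge universality of matrix models:\\ convergence in total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider matrix models, and more generally $\beta$-ensembles with any $\beta>0$, with a generic real analytic potential and any number of intervals in the support. We prove that the $k$ largest unfolded eigenvalues approach the first $k$ points of the Airy process in total variation if and only if $k=o(n)$. At every edge, on a window containing about $k$ eigenvalues, the distance is $O((k/n)^{2/3})$ after a deterministic shift. We find the leading correction uniformly in the size of the window and show that this order is exact for generic one-interval potentials. With the usual linear rescaling the threshold is generically $k=o(n^{2/5})$.
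\end{abstract}

\section{Introduction}

The edge universality of random matrices is usually stated for a window that contains a bounded number of eigenvalues. In this paper we determine how far into the spectrum it extends. We ask for the largest window on which no statistic at all distinguishes the eigenvalues from the limiting point process.

We deal with the joint eigenvalue density
\begin{equation}\label{p}
Q_n^{-1}\prod_{1\le i<j\le n}|\lambda_i-\lambda_j|^{\beta}
\exp\Big\{-\frac{\beta n}{2}\sum_{j=1}^nV(\lambda_j)\Big\},\qquad \beta>0,
\end{equation}
where the potential $V$ is locally H\"older and $V(\lambda)\ge(2+\epsilon)\log|\lambda|$ for large $|\lambda|$. The case $\beta=2$ is the matrix model $Z_n^{-1}e^{-n\mathrm{Tr}V(M)}dM$ on Hermitian matrices. The normalized counting measure of the eigenvalues has a non-random limit \cite{BPS,Jo}. We denote its density, the Density of States (DOS), by $\rho$, and its support by $\sigma$.

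For the Gaussian potential the rescaled distances from the extreme eigenvalues to the edge converge to the eigenvalues $\Lambda_1<\Lambda_2<\dots$ of the stochastic Airy operator \cite{RRV}. We call $\{\Lambda_j\}$ the Airy process and denote its law by $\A$. For $\beta=2$ the points $-\Lambda_j$ form the determinantal process with the Airy kernel \cite{TW}.

Pastur and Shcherbina \cite{PS} treated $\beta=2$ and generic analytic $V$ for which $\sigma$ is one interval or two symmetric intervals. They proved that the correlation functions and hole probabilities in a fixed window of size $n^{-2/3}$ converge to those of $\A$. The Riemann--Hilbert method gives the same limit for any number of intervals \cite{DKMVZ} and for finitely smooth potentials \cite{MM}. The universality for general $\beta$ was established in \cite{KRV,BEY,BFG}, and for several intervals in \cite{Be}; see \cite{BH} for a recent approach.

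Several results go beyond convergence in a fixed window. Bourgade, Erd\H os and Yau \cite{BEY} allow smooth functions of a fixed number of eigenvalues with indices up to $n^{2/5-\epsilon}$. Bekerman, Figalli and Guionnet \cite{BFG} construct a map, depending on the whole configuration, that approximately transports one ensemble to another of the same size. It yields bounds for Lipschitz functions of a growing number of eigenvalues. Cai and Taljan \cite{CT} bound Wasserstein distances between counting variables for the classical unitary ensembles. Kwak \cite{Kw} couples the tridiagonal model to the stochastic Airy operator, with a sharp error for the resolvents. Expansions of the laws of extreme eigenvalues in powers of $n^{-2/3}$ are obtained in \cite{Bo} for classical ensembles and in \cite{LMZ} for $\beta=2$.

We show that, after the deterministic unfolding of the spectrum, the ensemble can be coupled to the Airy process so that with high probability their first $o(n)$ points \emph{coincide}. The range $o(n)$ cannot be enlarged for any potential in our class. We also obtain the optimal bound for the probability that the coupling fails.

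The proof compares different potentials at the same $n$, and then the sizes $n$ and $2n$. The first comparison uses Shcherbina's change of variables \cite{S2} (see also \cite{BFG}) and the loop equations in their transport form \cite{Jo,BLS}. The second is the main new step. As in \cite{BEY,EY}, we freeze the distant particles and exploit a maximum principle. We then place one conditional law between two deformations of the other in the likelihood ratio order of Karlin and Rinott \cite{KR}. The log-supermodularity of (\ref{p}) needed for this is noted in \cite{BKM}. The passage from such an order to total variation adapts an argument of Peres and Winkler \cite{PW}.

\section{Main Result}

We impose the analyticity and genericity conditions of \cite{PS}, but no restriction on the number or the symmetry of the intervals.

\medskip\noindent\textbf{Condition C1.} \textit{$V$ is real analytic in a neighborhood of $\sigma$.}

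\medskip\noindent\textbf{Condition C2.} \textit{The support $\sigma$ is a finite union of intervals. The DOS is positive in their interiors and vanishes as a square root at each endpoint. The function $2\int\log|\lambda-\mu|\rho(\mu)d\mu-V(\lambda)$ attains its maximum only on $\sigma$.}

\medskip
Fix an endpoint $a_*$ of $\sigma$. Put $x=\pm(\lambda-a_*)$, with the sign chosen so that $x>0$ on the adjacent interval of $\sigma$. Define the unfolded coordinate $\zeta$ on that interval by
\begin{equation}\label{zeta}
\frac{2}{3\pi}\,\zeta^{3/2}=\Big|\int_{a_*}^{\lambda}\rho(\mu)d\mu\Big|,
\qquad \zeta=\gamma x\,(1+\kappa x+O(x^2)).
\end{equation}
The second relation defines $\gamma>0$ and $\kappa$. The function $\zeta$ continues analytically to some interval $|x|\le\varepsilon_0$, on which $d\zeta/dx>0$. Let $\mu_n$ and $\mu_n^{\rm lin}$ be the laws of the point configurations
\[
\{n^{2/3}\zeta(\lambda_j):|x_j|<\varepsilon_0\}\qquad\text{and}\qquad
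\{\gamma n^{2/3}x_j:|x_j|<\varepsilon_0\}.
\]

For a signed measure $\nu$ on configurations set $\|\nu\|_R=\sup|\nu(F)|$, where the supremum is over all measurable $|F|\le1$ that depend only on the points in $(-\infty,R)$. Thus $\frac12\|\mu_n-\A\|_R$ is the total variation distance in a window containing about $k=\frac{2}{3\pi}R^{3/2}$ points. Throughout the paper
\[
r=Rn^{-2/3},
\]
so that $r$ is of the order $(k/n)^{2/3}$. We write $\tau_s$ for the shift of all points by $s$, and $\nu',\nu'',\dots$ for the derivatives of $s\mapsto\tau_s\nu$ at $s=0$. We will see that $\A''$ exists in each seminorm $\|\cdot\|_R$, and that $\|\A''\|_R\le CR$ for $R\ge1$.

\begin{theorem}\label{t1}
Let $\beta>0$ and let $V$ satisfy C1 and C2. There are numbers $s_n=O(n^{-1/3})$ and $b_n=O(1)$ and a constant $C$ such that for all large $n$ and all $R\ge1$
\begin{equation}\label{main}
\big\|\tau_{s_n}\mu_n-\A-b_nn^{-2/3}\A''\big\|_R\le Cr^{1.03}.
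\end{equation}
In particular,
\begin{equation}\label{main2}
\|\tau_{s_n}\mu_n-\A\|_R\le Cr,\qquad \|\mu_n-\A\|_R\le Cr^{1/2}.
\end{equation}
If $\sigma$ is one interval, of length $|\sigma|$, then
\begin{equation}\label{b}
\lim_{n\to\infty}b_n=b:=\frac{1}{2\beta\gamma}\Big(\kappa-\frac1{|\sigma|}\Big).
\end{equation}
\end{theorem}

The next theorem shows that the range and the rate are optimal, and that the unfolding is necessary.

\begin{theorem}\label{t2}
Under the same conditions put $d_n(R)=\inf_{s\in\RR}\|\tau_s\mu_n-\A\|_R$.
\begin{enumerate}
\item[(i)] For every fixed $r>0$ we have $\liminf_n d_n(rn^{2/3})>0$.
\item[(ii)] If $\sigma$ is one interval and $b\ne0$, there are $c,C,R_0>0$ such that for large $n$
\[
cRn^{-2/3}\le d_n(R)\le CRn^{-2/3},\qquad R_0\le R\le n^{2/3}.
\]
\item[(iii)] For $R\ge1$ we have $\|\tau_{s_n}\mu_n^{\rm lin}-\A\|_R\le CR^{5/2}n^{-2/3}$. If $\kappa\ne0$, then $\liminf_n\|\mu_n^{\rm lin}-\A\|_{Kn^{4/15}}$ is positive for every $K>0$ and tends to $2$ as $K\to\infty$.
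\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $a_*=\max\sigma$, order the eigenvalues as $\lambda_1>\lambda_2>\dots$, and extend $\zeta$ from a neighborhood of $a_*$ to a decreasing function on $\RR$. Let $1\le k=k(n)\le n$. The total variation distance between the laws of
\[
\big(n^{2/3}\zeta(\lambda_j)\big)_{j\le k}\qquad\text{and}\qquad(\Lambda_j)_{j\le k}
\]
tends to zero if and only if $k=o(n)$. If $\kappa\ne0$, the same holds for $(\gamma n^{2/3}(a_*-\lambda_j))_{j\le k}$ if and only if $k=o(n^{2/5})$.
\end{corollary}

\noindent\textit{Remarks.} 1) Take $\beta=2$ and $R$ fixed. Then the hole probabilities converge uniformly over all Borel subsets of the window. The number of points in the window has bounded moments (Lemma \ref{lZ}), so the correlation functions converge weakly. This recovers the main theorem of \cite{PS}.

2) For $V=\lambda^2/2$ we have $\gamma=1$, $\kappa=-1/20$ and $b=-3/(20\beta)$, so all parts of Theorem \ref{t2} apply. For $\beta=1,2,4$ this value of $b$ agrees with the first correction in \cite{Bo}.

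3) The exponent $1.03$ has not been optimized. We do not compute the limit points in Theorem \ref{t2}(i), and we prove the lower bound of order $r$ only for one interval.

\section{Proof of the Main Result}

We first prove (\ref{main}) for a family of one-interval model ensembles and then reduce the general case to it. The lemmas stated in this section are proved in the next one.

For any ensemble with DOS $\rho$ write $\cL(f)=\sum_jf(\lambda_j)-n\int f\rho$. Let $\sigma(\varepsilon)$ be the $\varepsilon$-neighborhood of $\sigma$. Besides the convergence result of \cite{RRV}, we use the following known facts.

\begin{proposition}\label{known}
\begin{enumerate}
\item[(a)] Let $V$ satisfy C2. For each $\varepsilon>0$, all eigenvalues lie in $\sigma(\varepsilon)$ with probability $1-O(e^{-cn})$. This remains true for $n$-dependent continuous potentials converging uniformly to $V$ (\cite[Section 11.1]{PSb}, \cite[Proposition 2.1]{BG1}).
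\item[(b)] Let $V$ be $C^1$ on a compact interval $J\supset\sigma$ and let $\rho$ be bounded. The probability that all eigenvalues lie in $J$ and $\sup_{\|f\|_{C^1}\le1}|\cL(f)|>n^{0.6}$ is at most $Ce^{-cn^{1.2}}$. The constants depend only on $\beta$, $J$ and bounds for $V,V',\rho$ on $J$. This is the standard energy estimate (\cite{MMS}, \cite[Section 3]{BG2}).
\item[(c)] Under C1 and C2, $\E e^{\cL(f)}$ is bounded in $n$ for every real $f\in C_0^\infty(\RR)$ (\cite[Theorem 2]{S1}; see also \cite{BG2}).
\item[(d)] Let $V(x)=(x-2)^2/2$, so that $\sigma=[0,4]$, and let $x_1<\dots<x_n$ be the eigenvalues. Then for $\varepsilon,u>0$, $q\ge1$ and $0<\eta\le\eta_0$
\begin{gather*}
\PP\Big\{\max_j\Big|n\int_{-\infty}^{x_j}\rho-j\Big|>n^\varepsilon\Big\}\le C_\varepsilon e^{-n^{c(\varepsilon)}},\qquad
\PP\{x_1<-un^{-2/3}\}\le Ce^{-cu^{3/2}},\\
\E\big|\eta\,\cL\big((\,\cdot-i\eta)^{-1}\big)\big|^q\le(Cq)^{q/2}.
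\end{gather*}
These are, respectively, \cite[Theorem 2.4]{BEY}, the bound of \cite{LR} (with Gaussian concentration for $u>n^{2/3}$), and \cite[Theorem 1.1 and Remark 1.3]{BMP}.
\end{enumerate}
\end{proposition}

\noindent\textit{Model ensembles.} Put $X(x)=|x(4-x)|^{1/2}$, $f[x,y]=(f(x)-f(y))/(x-y)$, and
\[
\cU f(x)=(x-2)f(x)-\frac1\pi\int_0^4f[x,y]X(y)dy,\qquad
\cB f(x)=\frac1\pi\int_0^4\frac{f[x,y]}{X(y)}dy.
\]
For smooth $f$ we have, on the whole axis, $\cU\cB f=f+\const$ and
\begin{equation}\label{U}
\cU f(x)=\frac1\pi\,\mathrm{p.v.}\!\int_0^4\frac{f(y)X(y)}{x-y}dy
+\mathrm{sign}(x-2)\mathbf 1_{x\notin[0,4]}f(x)X(x).
\end{equation}
The first identity is checked on Chebyshev polynomials and extended by approximation. The second follows from the Stieltjes transform of the semicircle law.

Let $P>0$ be smooth, equal to $1$ outside a compact set, and such that $\rho_P=\mathbf 1_{[0,4]}PX/2\pi$ has mass one. Put $N_P(x)=\int_{-\infty}^x\rho_P$ and $V_P(x)=\int_0^x\cU P$. By (\ref{U}), the potential $V_P$ has DOS $\rho_P$ and satisfies C2. The \emph{model} $(P,h,n)$ is the ensemble (\ref{p}) of points $x_1<\dots<x_n$ with the potential $V_P+h/n$, where
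\[
M:=1+\|h\|_{C^{40}(\RR)}\le n^{0.1}.
\]

Fix such a function $P_0$ with $P_0(x)=2(4-x)^{-1/2}$ on $[-1,2]$. This is possible because $\pi^{-1}\int_0^2\sqrt x\,dx<1$. The index $0$ refers to $P_0$; thus $\rho_0(x)=\sqrt x/\pi$ on $[0,2]$. Set
\[
\Phi_P(x)=\int_0^xPX,\qquad \zeta_P=\Phi_0^{-1}\circ\Phi_P,\qquad z_j=\zeta_P(x_j).
\]
Near $0$ we have $\Phi_P=x|x|^{1/2}g(x)$ with $g$ smooth and positive. A similar formula holds near $4$, where $\Phi_P(4)=2\pi$. Hence $\zeta_P$ is a smooth diffeomorphism of $\RR$. At infinity $\zeta_P(x)-x$ and its derivatives are $O(1/|x|)$. Near $0$ the map $\zeta_P$ is the unfolding (\ref{zeta}) of $\rho_P$.

For $0\le t\le1$ put $P_t=(1-t)P_0+tP$, and let $\nu_{t,n}$ be the law of $\{n^{2/3}z_j\}$ in the model $(P_t,th,n)$.

All constants below are uniform in $t$ and $h$, and $C_M$ denotes a quantity of the form $CM^C$. For signed measures, $O(r^\alpha)$ means that $\|\cdot\|_R\le C_Mr^\alpha$ for $R\ge1$ and bounded $r$. Such estimates will be trivial for $r$ bounded away from zero, so in proving them we take $r$ small.

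Put $D=\sup\{|\cL(f)|:\|f\|_{C^{16}}\le1\}$ and
\[
\psi_f=\frac{2\,\cB f}{\beta P},\qquad
\fm(f)=\int\Big(\big(1-\tfrac\beta2\big)\psi_f'-\tfrac\beta2h'\psi_f\Big)\rho_P,\qquad
\cV(f)=\int f'\psi_f\rho_P.
\]
The bilinear form $\int g'\psi_f\rho_P$ is diagonal in the Chebyshev basis, with entries $k/2\beta$. Hence it is symmetric, and it has the familiar representation
\begin{equation}\label{V}
\cV(f)=\frac1{\beta\pi^2}\int_0^4\!\!\int_0^4f'(x)f'(y)G_\vartheta(x,y)\,dx\,dy,\qquad
G_\vartheta=\log\Big|\frac{\vartheta(x)+\vartheta(y)}{\vartheta(x)-\vartheta(y)}\Big|,
\end{equation}
where $\vartheta(x)=\sqrt{x/(4-x)}$.

\begin{lemma}\label{lL}
In every model $\|D\|_{L^p}\le C_pM$ for all $p<\infty$. For $k=1,2,4$, the $k$th moment of $\cL(f)-\fm(f)$ differs from that of the normal law $\mathcal N(0,\cV(f))$ by at most $C_M\|f\|_{C^{34}}^k/n$. The characteristic functions differ by $O(C_M/n)$, uniformly for bounded arguments and bounded $\|f\|_{C^{34}}$.
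\end{lemma}

\begin{lemma}\label{lZ}
Let $Z$ be the least $u\ge1$ such that $n^{2/3}z_j\ge j^{2/3}/u-u$ for all $j$. In every model each moment of $Z$ is at most $C_M$. If $h=0$, then for all $\varepsilon,p>0$
\[
\PP\{\max_j|nN_P(x_j)-j|>n^\varepsilon\}=O(n^{-p}).
\]
\end{lemma}

For an increasing map $T$, let $T^*\nu$ be the image of $\nu$ when $T^{-1}$ is applied to every point. Put
\[
[\phi]_R=|\phi(0)|+\sup_{x\le2R}\frac{R^2|\phi'(x)|}{R+|x|}.
\]

\begin{lemma}\label{lS}
Let $\nu=\nu_{t,n}$, $R\ge1$, and $|T'-1|\le1/4$ on $(-\infty,2R]$. Then
\begin{equation}\label{smooth}
\|\nu^{(k)}\|_R\le C_MR^{k/2}\quad(k=1,2,3),\qquad
\|T^*\nu-\nu\|_R\le C_MR^{1/2}[T-\id]_R.
\end{equation}
\end{lemma}

The next two lemmas are the comparisons described in the Introduction.

\begin{lemma}\label{lP}
There are real functions $a(t)$ and $b(t)$, continuous in $(t,h)$ and independent of $R$, such that $|a(t)|\le CM$, $|b(t)|\le C$ and
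\[
\frac{d}{dt}\nu_{t,n}=-a(t)n^{-1/3}\nu_{t,n}'+b(t)n^{-2/3}\nu_{t,n}''+O(r^{3/2}).
\]
\end{lemma}

\begin{lemma}\label{lN}
There are random variables $\xi_n,\tilde\xi_n\in[-1,1]$, not depending on $R$, such that $\E|\xi_n|^3+\E|\tilde\xi_n|^3\le C/n$ and
\[
\E\,\tau_{\tilde\xi_n}\nu_{0,n}-\E\,\tau_{\xi_n}\nu_{0,2n}=O(r^{1.03}).
\]
\end{lemma}

\noindent\textit{The expansion for the models.} Put $\bar s_n=\sum_{j\ge0}\E(\tilde\xi_{2^jn}-\xi_{2^jn})=O(n^{-1/3})$. Shift the relation of Lemma \ref{lN} by $\bar s_n-\E\tilde\xi_n$. The Taylor formula and (\ref{smooth}) give
\begin{equation}\label{dyad}
\tau_{\bar s_n}\nu_{0,n}-\tau_{\bar s_{2n}}\nu_{0,2n}
=\tfrac12(\Var\xi_n)\,\nu_{0,2n}''-\tfrac12(\Var\tilde\xi_n)\,\nu_{0,n}''+O(r^{1.03}).
\end{equation}
The r.h.s. is $O(r)$. Hence along $N=2^jn$ the measures $\tau_{\bar s_N}\nu_{0,N}$ converge in each $\|\cdot\|_R$, at a geometric rate.

By Lemmas \ref{lS} and \ref{lP}, $\nu_{t,n}=\nu_{0,n}+O(r^{1/2})$. Take $P\equiv1$ and $h=0$. This is the Gaussian ensemble, and $\zeta_P'(0)=1$, so \cite{RRV} identifies the limit as $\A$. Therefore in every model
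\begin{equation}\label{first}
\nu_{t,n}=\A+O(r^{1/2}).
\end{equation}

Any $C^3$ curve in a normed space satisfies
\[
\|g''(0)\|\le4u^{-2}\sup_{|s|\le u}\|g(s)\|+u\sup_{|s|\le u}\|g'''(s)\|.
\]
Apply this to $g(s)=\tau_s(\nu_{t,n}-\nu_{0,N})$, $N\ge n$, with $u=r^{1/6}R^{-1/2}$. It shows that the second derivatives converge too. Thus $\A''$ exists, and
\begin{equation}\label{second}
n^{-2/3}(\nu_{t,n}''-\A'')=O(r^{7/6}).
\end{equation}
Moreover, $\A$ inherits (\ref{smooth}), with the case $k=3$ read as $\|\tau_s\A''-\A''\|_R\le C|s|R^{3/2}$ for $|s|\le1$.

Now insert (\ref{second}) in (\ref{dyad}) and sum over $n,2n,4n,\dots$. This gives an expansion of the form (\ref{main}) for $\tau_{\bar s_n}\nu_{0,n}$. Next put $s(t)=\bar s_n+n^{-1/3}\int_0^ta$. By Lemma \ref{lP} and (\ref{second}),
\[
\frac d{dt}\,\tau_{s(t)}\nu_{t,n}=b(t)n^{-2/3}\A''+O(r^{7/6}).
\]
Integrating in $t$, we obtain for every model
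\begin{equation}\label{model}
\nu_{1,n}=\tau_{-s}\A+\hat b\,n^{-2/3}\A''+O(r^{1.03}),\qquad |s|\le CMn^{-1/3},\quad|\hat b|\le C,
\end{equation}
with $s$ and $\hat b$ continuous in $h$.

\medskip\noindent\textit{Reduction to the models.} After an affine change of variable, $a_*=0$ and the adjacent interval of $\sigma$ is $[0,4]$. Let $\alpha$ be its mass and let $I=(-\varepsilon,4+\varepsilon)$ with $\varepsilon$ small. By C1 and C2, $\rho/\alpha=PX/2\pi$ on $[0,4]$, where $P$ is analytic and positive near $\bar I$. Extend $P$ to a function on $\RR$ of the kind considered above. Then
\[
V(x)-2\int_{\sigma\setminus I}\log|x-y|\rho(y)dy=\alpha V_P(x)+\const,\qquad x\in I.
\]
Indeed, both sides are analytic, and they agree on $[0,4]$ by the equilibrium condition.

By Proposition \ref{known}(a) we may condition on all eigenvalues being in $\sigma(\varepsilon)$. Fix those outside $I$. The remaining $n_1$ eigenvalues have the law of the model $(P,h,n_1)$ conditioned to lie in $I$, where
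\begin{equation}\label{h}
h(x)=(\alpha n-n_1)V_P(x)-2\cL\big(\mathbf 1_{I^c}\log|x-\cdot|\big).
\end{equation}
This function is analytic in a fixed complex neighborhood of $\bar I$, and we extend it to $\RR$ with a fixed cutoff.

By Proposition \ref{known}(c) and the uniform boundedness principle, $\|\cL(f)\|_{L^p}$ is bounded uniformly in $n$ and in $f$ from a bounded subset of $C_0^\infty$. By the Cauchy formula, $M$ and $n_1-\alpha n$ therefore have bounded moments of all orders. We discard the event that one of them exceeds $n^{0.09}$ in modulus. Its probability is $O(n^{-p})$ for every $p$, which is negligible since $1/n\le r^{3/2}$. By Proposition \ref{known}(a) we may also drop the conditioning of the model on $I$.

Near $0$ we have $n^{2/3}\zeta=(\alpha n/n_1)^{2/3}\,n_1^{2/3}\zeta_P$. By (\ref{smooth}) this dilation changes the law by at most $C_M|n_1-\alpha n|r^{3/2}$. Averaging (\ref{model}) over the fixed eigenvalues, we get
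\[
\mu_n=\E\,\tau_{-s}\A+\E\{\hat b\,n_1^{-2/3}\}\A''+O(r^{1.03}).
\]
Take $s_n=\E s$. The Taylor formula gives (\ref{main}) with $b_nn^{-2/3}=\E\{\hat b\,n_1^{-2/3}\}+\frac12\Var s$. The bounds (\ref{main2}) follow from (\ref{smooth}) for $\A$.

\medskip\noindent\textit{Test statistics.} Let $f$ be smooth, constant near $(-\infty,0]$ and zero on $[1/2,\infty)$. Let $Y_R$ be the sum of $f(\cdot/R)$ over the points of a configuration. Put $\langle f\rangle=\pi^{-1}\int_0^\infty f\sqrt x\,dx$, and define $\cV_\infty(f)$ by (\ref{V}) with $\sqrt x$ in place of $\vartheta$. There are constants $c_R=R^{3/2}(\langle f\rangle+o(1))$ such that under $\A$
\begin{equation}\label{clt}
Y_R-c_R\Longrightarrow\mathcal N(0,\cV_\infty(f)),\qquad R\to\infty.
\end{equation}
To see this, fix $\delta>0$ and take $n=\lfloor(R/\delta)^{3/2}\rfloor$. By (\ref{first}), replacing $\A$ by $\nu_{0,n}$ costs $C\delta^{1/2}$. Under $\nu_{0,n}$, Lemma \ref{lL} gives a normal limit with variance $\cV(f(\cdot/\delta))$. This variance tends to $\cV_\infty(f)$ as $\delta\to0$, and it remains to let $\delta\to0$ slowly.

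In particular $R^{-3/2}Y_R\to\langle f\rangle$ in probability. Consequently, $\Lambda_k/k^{2/3}$ converges in probability to a positive constant.

Now fix a nonincreasing $f\not\equiv0$, and put $\theta=\langle f'\rangle<0$ and $F=e^{i(Y_R-c_R)}$. Under $\A$ the shift by $u/\sqrt R$ changes $Y_R$ by $\theta u+o(1)$ in probability. Hence
\[
g_R(u):=\tau_{u/\sqrt R}\A(F)\longrightarrow g(u)=e^{i\theta u-\cV_\infty(f)/2}.
\]
The convergence holds in $C^2[-1,1]$, because the $g_R''$ are uniformly bounded and uniformly Lipschitz. By (\ref{main}),
\begin{equation}\label{test}
\tau_{s_n+u/\sqrt R}\,\mu_n(F)=g_R(u)+b_nr\,g_R''(u)+O(r^{1.03}),\qquad|u|\le1.
\end{equation}

Let $\sigma=[0,4]$, so that $h=0$. Fix a small $r$, take $u=0$ and let $n\to\infty$. By Lemma \ref{lL}, the modulus of the l.h.s. of (\ref{test}) tends to $\exp\{-\cV(f(\zeta/r))/2\}$. With $b$ from (\ref{b}) we have $\vartheta=\const\sqrt\zeta\,(1-\beta b\zeta+\dots)$, where the bracket is analytic in $\zeta$. Therefore, for $\zeta(x),\zeta(y)\le r$,
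\[
G_\vartheta-G_{\sqrt\zeta}=2\beta b\sqrt{\zeta(x)\zeta(y)}+O(r^2),
\]
and $\cV(f(\zeta/r))=\cV_\infty(f)+2b\theta^2r+O(r^2)$. Comparison with the r.h.s. of (\ref{test}) gives $\limsup_n|b_n-b|\le Cr^{0.03}$. Letting $r\to0$ yields (\ref{b}). Theorem \ref{t1} is proved.

\medskip\noindent\textit{Proof of Theorem \ref{t2}.} Write an arbitrary shift as $s=s_n+u/\sqrt R$. The probability $\tau_s\mu_n\{Y_R>c_R\}$ is monotone in $u$, since $f$ is monotone. Fix $u_0\in(0,1]$. If $R$ is large and $r$ is small, then at $u=\pm u_0$ this probability is close to two normal probabilities lying on opposite sides of $1/2$. Also $\A\{Y_R>c_R\}$ is close to $1/2$. Hence
\begin{equation}\label{large}
\|\tau_s\mu_n-\A\|_R\ge c(u_0)>0,\qquad|u|\ge u_0.
\end{equation}

We begin with (ii). For $|u|\le u_0$, formula (\ref{test}) shows that $\tau_s\mu_n(F)-\A(F)$ differs from $g(0)(i\theta u-b\theta^2r)$ by at most $\delta(|u|+r)$. Here $\delta$ is arbitrarily small if $u_0,r$ are small and $R,n$ are large. The modulus is therefore at least $cr$. Together with (\ref{large}) this proves (ii) for small $r$. The remaining range follows because $d_n(R)$ increases with $R$.

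To prove (i), suppose that $d_n(rn^{2/3})\to0$ along a subsequence, where $r$ may be taken small. By (\ref{large}) the corresponding shifts are $O(n^{-1/3})$. Let $f\in C_0^\infty(0,1/2)$ and $\varphi=f(\zeta/r)$. Such shifts change $\sum\varphi(x_j)$ only by a constant plus $o(1)$ in probability. So (\ref{clt}) and the boundedness of the moments imply $\Var\cL(\varphi)\to\cV_\infty(f)$.

On the other hand, condition on the eigenvalues outside $I$. By Lemma \ref{lL}, up to $O(C_M/n)$, the conditional variance is $\cV(\varphi)$ and the random part of the conditional mean is
\[
(n_1-\alpha n)\int\varphi\rho_P-\frac\beta2\int\varphi'\psi_h\rho_P=\int\frac{\varphi\,q_n}{X},\qquad
2\pi q_n=(n_1-\alpha n)PX^2+X(X\cB h)'.
\]
By (\ref{h}), the functions $q_n$ are analytic in a fixed complex neighborhood of $[0,4]$ and have bounded second moments there. Along a further subsequence their covariance converges to a function $\mathcal C(x,y)$ analytic near $[0,4]^2$. Equate the two expressions for the variance and polarize. We obtain
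\[
X(x)X(y)\,\partial_x\partial_y\big(G_{\sqrt\zeta}-G_\vartheta\big)=\beta\pi^2\,\mathcal C(x,y)
\]
for small $0<y<x$, and then by analyticity for all $0<y<x<4$. Here
\[
\partial_x\partial_yG_\vartheta=-\vartheta'(x)\vartheta'(y)\big[(\vartheta(x)+\vartheta(y))^{-2}+(\vartheta(x)-\vartheta(y))^{-2}\big],
\]
and likewise for $\sqrt\zeta$. Let $x\to4$. The term with $\sqrt\zeta$ vanishes, while $X\vartheta'=2/(4-x)$. We find $\beta\pi^2\mathcal C(4,y)=2/(4-y)$. This is unbounded, a contradiction.

To prove (iii), note that $\mu_n^{\rm lin}=T^*\mu_n$, where
\[
T(x)=n^{2/3}\zeta\big(x/\gamma n^{2/3}\big)=x+\kappa\gamma^{-1}n^{-2/3}x^2+O(n^{-4/3}|x|^3).
\]
At an exponentially small cost we continue $T$ linearly to the left of $-\varepsilon n^{2/3}$. The map $\tilde T(x)=T(x-s_n)+s_n$ satisfies $[\tilde T-\id]_R\le CR^2n^{-2/3}$, and $\tau_{s_n}\mu_n^{\rm lin}=\tilde T^*\tau_{s_n}\mu_n$. The upper bound now follows from (\ref{main2}) and (\ref{smooth}) for $\A$.

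If $R=Kn^{4/15}$, then $\|\mu_n^{\rm lin}-T^*\A\|_R\to0$. Under $\A$ the map $T^{-1}$ changes $Y_R$ by $-\kappa\gamma^{-1}K^{5/2}\langle x^2f'\rangle+o(1)$ in probability. For nonincreasing $f\not\equiv0$ the two limit laws of $Y_R-c_R$ are thus normal with the same variance, and their means differ by a nonzero multiple of $K^{5/2}$. Theorem \ref{t2} is proved.

\medskip
Corollary \ref{cor} follows from the two theorems and the asymptotics of $\Lambda_k$. If $R/k^{2/3}\to\infty$, then with probability tending to one the window contains the first $k$ points. If $R\to\infty$ and $R\le ck^{2/3}$ with $c$ small, then with probability tending to one the first $k$ points determine the configuration in the window.

\section{Auxiliary results}

We start with some formulas used in several proofs. Both in the variables $x_j$ and in the variables $z_j$, the law $\PP$ of a model has a density of the form
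\[
\const\prod_{i<j}|x_i-x_j|^\beta\exp\Big\{-\sum_{i,j}W(x_i,x_j)\Big\}.
\]
The derivatives of $W$ of orders $2,\dots,20$ are uniformly bounded, and the density has Gaussian tails. Let $p_t$ be the density of $(\id+t\phi)^*\PP$ with respect to $\PP$. Then
\begin{align*}
\log p_t={}&\beta\sum_{i<j}\log(1+t\phi[x_i,x_j])+\sum_i\log(1+t\phi'(x_i))\\
&-\sum_{i,j}\big(W(x_i+t\phi(x_i),x_j+t\phi(x_j))-W(x_i,x_j)\big).
\end{align*}
Put $S_k(\phi)=\partial_t^k\log p_t|_{t=0}$, $S=S_1$, and $Q(\phi)=\sum_{i,j}\phi[x_i,x_j]^2+n\sum_i\phi(x_i)^2$. If $|t\phi'|\le1/2$, then
\begin{equation}\label{Q}
|\log p_t-tS|\le Ct^2Q,\qquad|S_k|\le C\|\phi\|_{C^1}^{k-2}Q\quad(k=2,3,4).
\end{equation}
Differentiation of $\E\{Gp_t\}$ and of $\E p_t=1$ at $t=0$ gives
\begin{gather}
\E\{GS(\phi)\}=-\E\sum_i\phi(x_i)\partial_iG,\label{ibp}\\
\E\{S^2+S_2\}=0,\qquad\E\{S^4+6S^2S_2+3S_2^2+4SS_3+S_4\}=0.\label{bell}
\end{gather}
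By (\ref{ibp}), $S(\phi)$ does not depend on the choice of variables, provided $\phi$ is transformed as a vector field.

\medskip\noindent\textit{Proof of Lemma \ref{lL}.} We work in the variables $x_j$. Substitute $\sum\delta_{x_j}=n\rho_P+\cL$ in $S(\phi)$. The terms of order $n^2$ cancel by the equilibrium condition. Since $V_P'\phi-2\int\phi[\cdot,y]\rho_P(y)dy=\cU(P\phi)$, we get
\begin{equation}\label{loop}
S(\phi)=-\frac{\beta n}2\cL\big(\cU(P\phi)\big)+n\int\hat\phi\,\rho_P+\cL(\hat\phi)+\frac\beta2\cL^{\otimes2}(\phi[\cdot,\cdot]),
\end{equation}
where $\hat\phi=(1-\frac\beta2)\phi'-\frac\beta2h'\phi$.

Let $D_q=\sup\{|\cL(f)|:\|f\|_{C^q}\le1\}$. Take $\phi=\psi_f/n$ in (\ref{loop}). For $q\le16$ this gives
\begin{equation}\label{LS}
|\cL(f)-\fm(f)+S(\psi_f/n)|\le Cn^{-1}(MD_q+D_q^2)\|f\|_{C^{2q+2}}.
\end{equation}
Next, $Q(\psi/n)\le2\|\psi\|_{C^1}^2$. Use (\ref{Q}) and $\E p_t=1$ with $t=\pm1/\|\psi\|_{C^1}$. We obtain bounded exponential moments, and hence
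\begin{equation}\label{Sp}
\|S(\psi/n)\|_{L^p}\le C_p\|\psi\|_{C^1}.
\end{equation}

All points lie in $[-1,5]$ except with exponentially small probability. This is uniform in $t$ and $h$: apply Proposition \ref{known}(a) along sequences $t_n\to t$, noting that $V_P-V_0$ is bounded. The term $h$ changes probabilities by a factor at most $e^{\beta nM}$. So Proposition \ref{known}(b) gives $\|D_1\|_{L^p}\le C_pn^{0.6}$.

Suppose that $\|D_q\|_{L^p}\le C_pA$ for all $p$, with $A\ge M$. Expand a test function on $[-1,5]$ in a Fourier series, and apply (\ref{LS}) and (\ref{Sp}) to each term. This yields $\|D_{2q+4}\|_{L^p}\le C_p(M+A^2/n)$. Two such steps, $q=1\to6\to16$, prove the bound for $D$.

Finally put $Y=\cL(f)-\fm(f)$ and let $G(y)$ be $1$, $y$, $y^3$ or $e^{iuy}$. By (\ref{LS}) and (\ref{ibp}), up to errors of the size stated in the lemma,
\[
\E\{YG(Y)\}\simeq\E\Big\{G'(Y)\,\frac1n\sum_i(f'\psi_f)(x_i)\Big\}\simeq\cV(f)\,\E G'(Y).
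\]
This gives the moments, and the differential equation of the normal characteristic function.

\medskip\noindent\textit{Proof of Lemma \ref{lZ}.} Consider the models $(P_t,th,n)$, and denote $\partial_t$ by a dot. The logarithmic $t$-derivative of the density of $(z_j)$ is
\[
S(v)-\frac\beta2\cL(n\dot V+h)+\const,\qquad v=-\frac{\dot\zeta}{\zeta'}=-\frac{\dot\Phi}{P_tX}.
\]
Since $\dot\Phi(0)=\dot\Phi(4)=0$, the function $v$ is smooth, and it is bounded with all its derivatives. Differentiating (\ref{U}) and integrating by parts, we find $(\cU(\dot\Phi/X))'=\cU\dot P=\dot V'$. Hence, by (\ref{loop}), the random terms of order $n$ cancel. The logarithmic derivative is therefore $H_t-\E H_t$, where
\begin{equation}\label{H}
H_t=\cL\big(\hat v-\tfrac\beta2h\big)+\tfrac\beta2\cL^{\otimes2}(v[\cdot,\cdot]),\qquad|H_t|\le C(M^2+D^2).
\end{equation}

For a given $(z_j)$, the values of $D$ at different $t$ are comparable. Join the Gaussian model to $P_0$, and $P_0$ to the given model. By (\ref{H}), the logarithm of the ratio of the densities of $(z_j)$ is at most $C(M^2+D^2)$. Hence, by Lemma \ref{lL}, for any event $E$ in these variables and any $u>0$,
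\begin{equation}\label{transfer}
\PP(E)\le C_pM^{2p}u^{-p}+e^u\,\PP_{\rm Gauss}(E).
\end{equation}
Since $N_P(x_j)=N_0(z_j)$, the last assertion of the lemma follows from Proposition \ref{known}(d).

In the Gaussian case
\[
\#\{j:|x_j|\le\eta\}\le2\eta\,\Im\sum_j(x_j-i\eta)^{-1}\le Cn\eta^{3/2}+2\eta\big|\cL((\,\cdot-i\eta)^{-1})\big|.
\]
Let $u\ge1$. By Proposition \ref{known}(d), outside an event of probability $Ce^{-cu}$ we have $x_1\ge-un^{-2/3}$, and the above count is at most $Cn\eta^{3/2}$ for all $\eta=2^kun^{-2/3}$, $k\ge0$. (For $\eta>\eta_0$ the latter is trivial.) These bounds imply $Z\le Cu$. Now (\ref{transfer}) gives the moments of $Z$ in every model.

\medskip\noindent\textit{Proof of Lemma \ref{lS}.} We work in the variables $z_j$, where the window is $(-\infty,r)$ and $r\ge n^{-2/3}$. The restriction of $T^*\PP$ to the window depends only on the restriction of $T$ to it. So any $\phi$ may be replaced by $\chi_r\phi$, where $\chi_r=\chi(\cdot/r)$ and $\chi$ is a smooth cutoff equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. We claim that
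\begin{equation}\label{QZ}
Q(\chi_r\phi)\le CZ^{10}n^2r\,[\phi]_r^2.
\end{equation}

Indeed, all points lie in $[-Zr,\infty)$, and there $|\chi_r\phi|+r|(\chi_r\phi)'|\le CZ^2[\phi]_r$. For $i\le j$ the quotient $(\chi_r\phi)[z_i,z_j]$ vanishes unless $z_i<2r$, and its modulus is at most $CZ^2[\phi]_r/\max(r,z_j)$. For $u\ge r$ there are at most $CZ^3nu^{3/2}$ points below $u$. Hence $\sum_j\max(r,z_j)^{-2}\le CZ^3nr^{-1/2}$, and (\ref{QZ}) follows.

Take $\phi=\chi_r$ and put $A=nr^{1/2}\ge\max(1,1/r)$. By (\ref{Q}) and (\ref{QZ}), $|S_k|\le CZ^{10}A^k$ for $k=2,3,4$. Then (\ref{bell}) and the H\"older inequality give $\|S\|_{L^4}\le C_MA$. Thus $\E|\partial_t^kp_t|\le C_MA^k$ at $t=0$ for $k\le3$. Since $n^{-2/3}A=R^{1/2}$, this is the first bound of (\ref{smooth}).

For the second bound we may assume that $[T-\id]_r\le cr$, as otherwise it is trivial. Then $\phi=\chi_r(T-\id)$ satisfies $|\phi'|\le1/2$. The numbers $-\E\log p_{\pm1}$ are relative entropies, so they are nonnegative. By (\ref{Q}) their sum is at most $C\,\E Q$. The Pinsker inequality gives
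\begin{equation}\label{pinsker}
\|T^*\PP-\PP\|_r\le Cnr^{1/2}[T-\id]_r\,(\E Z^{10})^{1/2},
\end{equation}
which completes the proof.

We note that (\ref{pinsker}) also holds conditionally on $z_{m+1},\dots,z_n$ when these exceed $2r$, because $\id\pm\phi$ does not move them.

\medskip\noindent\textit{Proof of Lemma \ref{lP}.} Let $|F|\le1$ depend only on the window. By the proof of Lemma \ref{lZ}, $\frac d{dt}\nu_{t,n}(F)=\Cov(F,H_t)$. Using a Fourier series and polarization, write on $[-1,5]^2$
\[
\tfrac\beta2v[x,y]=\sum_kc_kf_k(x)f_k(y),\qquad\|f_k\|_{C^{34}}\le1,\quad\sum_k|c_k|\le C,
\]
with real $f_k$ and $c_k$. Apply (\ref{LS}) to every linear statistic in (\ref{H}), and pass to the variables $z_j$. Up to an error $C_M/n$ in $L^1$,
\[
H_t=\const+S(\varphi/n)+\sum_kc_kS(\psi_k/n)^2,\qquad\|\varphi\|_{C^1}\le CM,\quad\|\psi_k\|_{C^{20}}\le C.
\]

The quantities $\E\{FS(\phi/n)\}$ and $\E\{F(S^2+S_2)(\phi/n)\}$ are the first two derivatives of the mean of $F$ under the deformation by $\phi/n$. So they do not change when $\phi$ is replaced by $\chi_r\phi$. The first is linear in $\phi$ and the second is quadratic. By (\ref{Q}), (\ref{bell}) and (\ref{QZ}), they are bounded by $C_Mr^{1/2}[\phi]_r$ and $C_Mr[\phi]_r^2$ respectively.

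Since $[\phi-\phi(0)]_r\le r\|\phi\|_{C^1}$, we may replace $\varphi$ and $\psi_k$ by their values at $0$, using polarization in the quadratic case. A constant field generates a shift, so
\begin{align*}
\E\{FS(\varphi/n)\}&=-\varphi(0)n^{-1/3}\nu_{t,n}'(F)+O(C_Mr^{3/2}),\\
\E\{F(S^2+S_2)(\psi_k/n)\}&=\psi_k(0)^2n^{-2/3}\nu_{t,n}''(F)+O(C_Mr^2).
\end{align*}
Both left-hand sides are covariances, since $\E S=\E\{S^2+S_2\}=0$.

Finally, $S_2(\psi_k/n)=n^{-2}\sum_{i,j}G(z_i,z_j)+O(1/n)$ with $\|G\|_{C^{16}}\le C$. It is therefore within $C(1+D)/n$ of a constant, and its covariance with $F$ is $O(M/n)$. Since $1/n\le r^{3/2}$, the lemma holds with $a(t)=\varphi(0)$ and $b(t)=\sum c_k\psi_k(0)^2$.

\medskip
For Lemma \ref{lN} we need a comparison principle. Let $\wedge$ and $\vee$ be the coordinatewise minimum and maximum in $\RR^m$. For bounded compactly supported probability densities, write $p\preceq q$ if
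\[
p(x)q(x')\le p(x\wedge x')\,q(x\vee x')\qquad\text{for all }x,x'.
\]
If $q\preceq q$ and $p=gq$, with $g$ nonincreasing on $\{q>0\}$, then clearly $p\preceq q$. The kernel $(v-u)_+^\beta$ is totally positive of order two. Hence $q\preceq q$ whenever
\begin{equation}\label{mtp}
q(x)=\prod_{i<j}(Tx_j-Tx_i)_+^\beta\prod_iq_i(x_i),\qquad T\text{ increasing},\quad q_i\ge0.
\end{equation}

\begin{lemma}\label{lO}
If $p_1\preceq p_2\preceq p_3$, then $\|p_2-p_3\|_r\le\|p_1-p_3\|_r$ for densities of ordered configurations.
\end{lemma}

\noindent\textit{Proof.} We use the four functions theorem (\cite{AD}, \cite[Theorem 2.1]{KR}). It states that if nonnegative functions satisfy $f_1(x)f_2(x')\le f_3(x\wedge x')f_4(x\vee x')$, then $\int f_1\int f_2\le\int f_3\int f_4$ for any product of $\sigma$-finite measures on $\RR$.

The configuration in the window is encoded by $\Pi x=(\min(x_i,r))_{i\le m}$, and $\Pi$ preserves $\wedge$ and $\vee$. Let $\hat p_k(\xi)$ be the integral of $p_k$ over the fibre $\Pi^{-1}\xi$. These are the densities of the image measures. Let $\xi\le\xi'$ and apply the theorem to the restrictions of $p_2,p_3$ to the two fibres. In the $i$th coordinate use the Lebesgue measure on $[r,\infty)$, plus a unit atom at each point of $\{\xi_i,\xi_i'\}$ below $r$. We get
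\[
\hat p_2(\xi')\hat p_3(\xi)\le\hat p_2(\xi)\hat p_3(\xi').
\]
Thus $\hat p_2\ge\hat p_3$ at every point lying below a point where $\hat p_2>\hat p_3$. Let $E$ be the preimage under $\Pi$ of the set of all such points. Then $E$ is a decreasing set, and $\|p_2-p_3\|_r=2\int_E(p_2-p_3)$. The theorem applied to $p_1,\ p_2\mathbf 1_E,\ p_1\mathbf 1_E,\ p_2$ gives $\int_Ep_2\le\int_Ep_1$. This proves the lemma.

\medskip\noindent\textit{Proof of Lemma \ref{lN}.} Let $(x_j)$ be the model $(P_0,0,n)$. Let $(\tilde x_j)$ be an independent model $(P_0,0,2n)$, dilated by $2^{2/3}$. A tilde marks the objects of this second system. In both systems the equilibrium particle density equals $n\sqrt x/\pi$ on $[0,2]$. After multiplication by $n^{2/3}$ their laws are $\nu_{0,n}$ and $\nu_{0,2n}$. Put
\[
w=n^{1/100},\quad\ell=n^{-3/4},\quad L=1+\ell,\quad m=\lfloor nN_0(1)\rfloor,\quad m_1=\lfloor nN_0(1+\ell/2)\rfloor,
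\]
and define $L_1$ by $nN_0(L_1)=m_1$. Let $\Delta(t)=\#\{j:x_j\le t\}-nN_0(t)$.

Call $x_j$ regular if $|nN_0(x_j)-j|\le w$ and $-1/2\le x_j\le9$. Use the analogous definition for $\tilde x_j$. Freeze $y=(x_j)_{j>m}$ and $\tilde y=(\tilde x_j)_{j>m}$, and let $\PP_y$, $\tilde\PP_{\tilde y}$ be the conditional laws of the first $m$ points. Let $\omega$, $\tilde\omega$ be the conditional probabilities that some point of the respective system is not regular. By Lemma \ref{lZ} and Proposition \ref{known}(a), $\E(\omega+\tilde\omega)=O(n^{-p})$ for every $p$. In Steps 1--3 we assume $\omega,\tilde\omega<1$, so that all frozen points are regular.

\medskip\noindent\textit{Step 1: two deformations.} Extend any bounded function $\phi$ on $[L,9]$ to $x<L$ by
\begin{equation}\label{ext}
\phi(x)=\frac{\sqrt{L-x}}{\pi}\int_L^9\frac{\phi(t)\,dt}{\sqrt{t-L}\,(t-x)}.
\end{equation}
The kernel is positive and has mass at most one. It follows that
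\begin{equation}\label{der}
|\phi^{(k)}(x)|\le C_k(L-x)^{-k}\sup_{[L,9]}|\phi|.
\end{equation}
Put $x_-=\max(-x,0)$ and
\[
U(x)=\frac1\pi\,\mathrm{p.v.}\!\int_0^{L_1}\frac{\sqrt t\,dt}{x-t}-\sqrt{x_-}.
\]
The function $U$ is analytic for $x<L_1$, with $U'(x)=\pi^{-1}\int_{L_1}^\infty\sqrt t\,(t-x)^{-2}dt$. The reason for the choice (\ref{ext}) is the identity
\begin{equation}\label{key}
\frac d{dx}\Big(\frac1\pi\int_0^{L_1}\phi[x,t]\sqrt t\,dt-\phi(x)U(x)\Big)
=-\frac1\pi\int_{L_1}^9\frac{\phi(t)\sqrt t}{(t-x)^2}\,dt,\qquad x<L_1.
\end{equation}

By analyticity it suffices to check (\ref{key}) for $x<0$. There the expression in brackets equals $\sqrt{-x}\,\phi(x)+\pi^{-1}\int_0^{L_1}\phi(u)\sqrt u\,(u-x)^{-1}du$. For $t>L$ the Cauchy formula gives
\[
\frac{\sqrt{-x}\sqrt{L-x}}{t-x}+\frac1\pi\int_0^L\frac{\sqrt{u(L-u)}\,du}{(t-u)(u-x)}=1-\frac{\sqrt{t(t-L)}}{t-x}.
\]
Integrate this against $\phi(t)dt/(\pi\sqrt{t-L})$, move the integral over $[L_1,L]$ to the right, and differentiate in $x$. This yields (\ref{key}).

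Let $\phi_0$ and $\phi_1$ be the extensions of
\[
\phi_0(t)=\frac{\pi(\Delta(t)-\tilde\Delta(t))}{n\sqrt t},\qquad\phi_1(t)=\frac{w^2}n\mathbf 1_{[L,L+\ell]}(t),
\]
and put $T_\pm=\id+\phi_0\pm\phi_1$. These maps depend only on $y$ and $\tilde y$. For $x<L$,
\begin{equation}\label{phi}
|\phi_0(x)|\le\frac{Cw}n,\qquad\phi_1(x)=\frac{2w^2}{\pi n}\arctan\sqrt{\frac\ell{L-x}}.
\end{equation}
By (\ref{der}), $T_\pm'=1+o(1)$ on $(-\infty,L-\ell/8]$. For $m<j\le m_1$ we have $|x_j-\tilde x_j|\le Cw/n$ and $\phi_1(x_j)\ge cw^2/n$. Hence
\begin{equation}\label{wall}
T_+^{-1}\tilde x_j<x_j<T_-^{-1}\tilde x_j,\qquad m<j\le m_1.
\end{equation}

\medskip\noindent\textit{Step 2: the ordering.} Consider the product of intervals
\[
\mathcal G=\{x\in\RR^m:\ x_j\ge-3/4,\ |nN_0(x_j)-j|\le w^3\ \text{ for }j\le m\}.
\]
Its probability is at least $1-\omega$ under $\PP_y$, and at least $1-\tilde\omega$ under $T_\pm^*\tilde\PP_{\tilde y}$. Let $p$ and $p^\pm$ be the densities of these three laws conditioned on $\mathcal G$. We claim that
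\begin{equation}\label{order}
p^+\preceq p\preceq p^-.
\end{equation}
All three densities have the form (\ref{mtp}). They are positive exactly on the convex sets of ordered $x\in\mathcal G$ with $x_m$ less than $T_+^{-1}\tilde x_{m+1}$, $x_{m+1}$ and $T_-^{-1}\tilde x_{m+1}$, respectively. By (\ref{wall}) it is enough to prove that
\begin{equation}\label{sign}
\pm\,\partial_i\log(p^\pm/p)\le0,\qquad i\le m,
\end{equation}
wherever both densities are positive.

Write $x=x_i$ and $d=L-x$. On $\mathcal G$ we have $d\ge3\ell/4$. By (\ref{U}),
\[
\beta^{-1}\partial_i\log p=\sum_{j\le m_1,\,j\ne i}\frac1{x-x_j}+\Omega(x)-nU(x),
\]
where
\[
\Omega(x)=\sum_{j>m_1}\frac1{x-x_j}-n\int_{L_1}^\infty\frac{\rho_0(t)dt}{x-t}
=-\int_{L_1-\ell/8}^9\frac{\Delta_1(t)\,dt}{(t-x)^2}.
\]
Here $|\Delta_1|\le w+1$, and $\Delta_1=\Delta$ on $[L,9]$. The second system satisfies the same formula with $\tilde\Omega$ and \emph{the same} function $nU$.

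Let $T=\id+\phi$ be one of $T_\pm$. Put $\hat x_j=x_j$ for $j\le m$, and $\hat x_j=T^{-1}\tilde x_j$ for $m<j\le m_1$. Put also
\[
k(x,t)=\frac{T'(x)}{Tx-Tt}-\frac1{x-t}=\partial_x\log(1+\phi[x,t]).
\]
Then
\begin{align}
\beta^{-1}\partial_i\log\frac{p^\pm}p={}&\sum_{m<j\le m_1}\Big(\frac1{x-\hat x_j}-\frac1{x-x_j}\Big)
+\sum_{j\le m_1,\,j\ne i}k(x,\hat x_j)+\frac{T''(x)}{\beta T'(x)}\notag\\
&+T'(x)\tilde\Omega(Tx)-\Omega(x)-n\big(T'(x)U(Tx)-U(x)\big).\label{force}
\end{align}
By (\ref{wall}) the first sum has the sign required in (\ref{sign}). We linearize the other terms in $\phi$.

For $x,t\le L-\ell/8$ and $a,a'\in\{0,1\}$, the bound (\ref{der}) implies
\[
|\partial_x^a\partial_t^{a'}\phi[x,t]|\le\frac{Cw^2}{n\,(L-x)^a(L-t)^{a'}(2L-x-t)}.
\]
(Use the Taylor formula if $|x-t|\le(2L-x-t)/4$, and the explicit quotient otherwise.) Consequently
\[
|k|\le\frac{Cw^2}{nd^2},\qquad|\partial_tk|\le\frac{Cw^2}{nd^2(L-t)},\qquad
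|k-\partial_x\phi[x,t]|\le\frac{Cw^4}{n^2d\,(d+L-t)^2}.
\]
The counting function of $(\hat x_j)_{j\le m_1}$ differs from $\min(nN_0,m_1)$ by $O(w^3)$, and the difference vanishes outside $[-1,L-\ell/4]$. Integration by parts therefore gives
\[
\sum_{j\le m_1,\,j\ne i}k(x,\hat x_j)=\frac n\pi\int_0^{L_1}\partial_x\phi[x,t]\sqrt t\,dt+O\Big(\frac{w^5\log n}{nd^2}\Big).
\]
Next, $|\tilde\Omega|+d|\tilde\Omega'|\le Cw/d$ and $|U'|+d|U''|\le C/d$. Hence each of
\[
T''/T',\qquad T'\cdot\tilde\Omega\circ T-\tilde\Omega,\qquad n\big(T'\cdot U\circ T-U-(\phi U)'\big)
\]
is $O(w^4/nd^2)$ at $x$. By (\ref{key}), the terms of (\ref{force}) other than the first sum add up to
\[
-\frac n\pi\int_{L_1}^9\frac{(\phi_0\pm\phi_1)(t)\sqrt t}{(t-x)^2}\,dt+\tilde\Omega(x)-\Omega(x)+O\Big(\frac{w^6}{nd^2}\Big).
\]

On $[L,9]$ the contribution of $\phi_0$ cancels that of $\tilde\Omega-\Omega$ exactly. The remaining parts of these two terms, and the error term, are $O(w\ell/d^2)$. On the other hand, $\phi_1\ge0$ and
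\[
\frac n\pi\int_L^{L+\ell}\frac{\phi_1(t)\sqrt t}{(t-x)^2}\,dt\ge\frac{cw^2\ell}{d^2}.
\]
This term dominates for large $n$, which proves (\ref{sign}) and (\ref{order}).

\medskip\noindent\textit{Step 3: reduction to a shift.} Lemma \ref{lO} and (\ref{order}) yield
\begin{equation}\label{sand}
\|\PP_y-T_-^*\tilde\PP_{\tilde y}\|_r\le\|T_+^*\tilde\PP_{\tilde y}-T_-^*\tilde\PP_{\tilde y}\|_r+C(\omega+\tilde\omega).
\end{equation}
Define the following functions of $y$:
\[
J(t)=\int_L^t\frac{\Delta(u)\,du}{\sqrt{u-L}},\qquad\Gamma=|J(9)|+\int_L^9|J(t)|dt,\qquad
\eta=\frac{\sqrt L}n\int_L^9t^{-3/2}\,dJ(t).
\]
Then $\phi_0(0)=\eta-\tilde\eta$ and $|\eta|\le Cn^{-1}\min(w,\Gamma)$. Integration by parts in (\ref{ext}) gives $|\phi_0'|\le C(\Gamma+\tilde\Gamma)/n$ on $(-\infty,1/2]$. On the same half-line $\phi_1+|\phi_1'|\le Cw^2\ell^{1/2}/n$, by (\ref{phi}).

Apply the conditional form of (\ref{pinsker}) to the maps $T_\pm(\,\cdot-\phi_0(0))$. For small $r$ we get
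\begin{equation}\label{shift}
\|T_\pm^*\tilde\PP_{\tilde y}-\tau_{\tilde\eta-\eta}\tilde\PP_{\tilde y}\|_r
\le Cr^{1/2}\big(w^2\ell^{1/2}+r(\Gamma+\tilde\Gamma)\big)\,\E\{\tilde Z^{10}\,|\,\tilde y\}^{1/2}.
\end{equation}
Here $w^2\ell^{1/2}=n^{-0.355}\le r^{0.53}$.

\medskip\noindent\textit{Step 4: averaging.} Set $\eta=\Gamma=0$ if $\omega=1$, and similarly for the second system. Combine (\ref{sand}) and (\ref{shift}) on the window $(-\infty,2r)$, and shift by $-\tilde\eta$. For all $y$ and $\tilde y$ we obtain
\[
\|\tau_{-\tilde\eta}\PP_y-\tau_{-\eta}\tilde\PP_{\tilde y}\|_r
\le Cr^{1.03}(1+\Gamma+\tilde\Gamma)\,\E\{\tilde Z^{10}\,|\,\tilde y\}^{1/2}+C(\omega+\tilde\omega).
\]
On the left, each system is shifted by a function of the \emph{other} one. Averaging over the independent $y$ and $\tilde y$ therefore restores the unconditional laws. The lemma follows with $\xi_n=-n^{2/3}\eta$ and $\tilde\xi_n=-n^{2/3}\tilde\eta$, once we show that $\E J(t)^4\le C$ uniformly in $t\in[L,9]$. The argument for $\tilde J$ is the same.

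We have $J(t)=\cL(f)$, where $f'(u)=-(u-L)^{-1/2}\mathbf 1_{[L,t]}(u)$ and $f(0)=0$. Let $f_\delta$ be a mollification of $f$ at the scale $\delta=n^{-1/200}$. Then
\[
|\cL(f-f_\delta)|\le\|f'-f_\delta'\|_{L^1}\sup|\Delta|\le C\delta^{1/2}\sup|\Delta|,
\]
and this is bounded in $L^4$ by Lemma \ref{lZ}.

Furthermore, $|f_\delta[x,u]|\le C|x-u|^{-1/2}$ everywhere, and $|f_\delta[x,u]|\le C$ if $u\notin[1/2,2]$. Hence $\psi_{f_\delta}$ is uniformly bounded. Since $f_\delta'$ and $\rho_0'$ are bounded in $L^1$, both $\cV(f_\delta)$ and $\fm(f_\delta)=(\frac\beta2-1)\int\psi_{f_\delta}\rho_0'$ are bounded. Finally, $\|f_\delta\|_{C^{34}}^4\le C\delta^{-136}\le Cn$. So Lemma \ref{lL} gives $\E\cL(f_\delta)^4\le C$. Lemma \ref{lN} is proved.

\end{document}
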